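\documentclass[twoside,12pt]{article}

\usepackage{amssymb,amsmath}

\newenvironment{proof}{\begin{trivlist}\item[]{\it
Proof.}}{\hfill$\square$\end{trivlist}}
\newenvironment{proofof}[1]{\begin{trivlist}\item[]{\it
Proof of #1.}}{\hfill$\square$\end{trivlist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\df}{\overset{\rm def}{=}}

\begin{document}

\title{A one-point test for indecomposable orthogonal invariants
in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $2$.
A short proof is given for the theorem of Domokos and Frenkel that
the groups $O(n)$ $(n\geq 2)$ and $SO(n)$ $(n\geq 3)$ have
indecomposable multi-linear vector invariants of arbitrarily high
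degree. An explicit tuple of vectors is shown to be a common zero of
the decomposable multi-linear $O(n)$-invariants, whereas a trace on
the spinor module takes the value $1$ there. The argument covers all
dimensions at once and needs no earlier result on invariants.
\end{abstract}

\tableofcontents

\section{Preliminaries}

\subsection{The orthogonal group}\label{group}

Throughout, $k$ is algebraically closed of characteristic $2$, and
$n=2\nu$ or $n=2\nu+1$ with $\nu\geq 1$. We equip $k^n$ with the
quadratic form
$$q\df x_1y_1+\dots+x_\nu y_\nu\qquad\textrm{resp.}\qquad
q\df x_1y_1+\dots+x_\nu y_\nu+z^2,$$
and with the alternating bilinear form
$\beta(v,w)\df q(v+w)+q(v)+q(w)$. The standard basis vectors that
belong to $x_i$ and $y_i$ are denoted by $e_i$ and $f_i$. Put
$$X\df\langle e_1,\dots,e_\nu\rangle,\qquad
Y\df\langle f_1,\dots,f_\nu\rangle.$$

The stabilizer of $q$ in $GL(n)$ is $O(n)$, and its identity
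component is $SO(n)$; the two groups coincide for odd $n$. Two kinds
of elements will be used. For $t\in k^*$, let $A_t\in SO(n)$ act as
$t$ on $X$, as $t^{-1}$ on $Y$, and trivially on the $z$ axis. For a
vector $u$ with $q(u)=1$, let $T_u\in O(n)$ be the {\it reflection}
$$T_uv\df v+\beta(v,u)u.$$
The only result that we quote is the classical one that the elements
of $O(n)$ are the products of reflections, and those of $SO(n)$ are
the products with an even number of factors; see \cite{C} and
\cite[Chapter 11]{T}.

\subsection{Invariants}\label{inv}

Let $G$ be $O(n)$ or $SO(n)$. By a $G$-invariant we mean a polynomial
in the coordinates of vectors $v^{(1)},\dots,v^{(m)}\in k^n$ that is
fixed by the simultaneous action of $G$. It is {\it $m$-linear} if it
is linear in each of the $m$ vectors. A homogeneous invariant is
{\it decomposable} if it is a polynomial in $G$-invariants of lower
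degree, and {\it indecomposable} otherwise.

The multi-homogeneous components of an invariant are invariants.
Hence a decomposable $m$-linear invariant is a sum of products $ab$,
where $a$ and $b$ are multi-linear invariants in two complementary
non-empty sets of the vector variables.

In characteristic zero \cite{W} and in odd characteristic \cite{CP},
scalar products and determinants suffice to generate the invariants,
so the degree of an indecomposable invariant is bounded independently
of $m$. Domokos, Kuzmin and Zubkov \cite{DKZ} found that no such
bound exists for $SO(4)$ in characteristic $2$. The main theorem of
Domokos and Frenkel in \cite{DF1} states that each of $O(2)$, $O(3)$,
$SO(4)$ and $O(4)$ has indecomposable $m$-linear invariants with $m$
arbitrarily large. They conjectured the same for all higher
dimensions, and proved it in \cite{DF2}.

\section{Indecomposable invariants in every dimension}\label{main}

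We prove the theorem in the general form it has in
\cite[Theorems 4, 6 and 7]{DF2}.

\begin{theorem}\label{thm}
\begin{itemize}
\item[(i)] Let $n\geq 2$ and $m>2\lfloor n/2\rfloor$, with $m$ even
if $n$ is even. Then there is an indecomposable $m$-linear
$O(n)$-invariant.
\item[(ii)] Let $m$ and $n$ be even, $m\geq n\geq 4$. Then there is
an indecomposable $m$-linear $SO(n)$-invariant.
\end{itemize}
\end{theorem}

The proof in \cite{DF1} for $n\leq 4$ determines the invariants of
$O(2)$, and then treats $O(3)$, $SO(4)$ and $O(4)$ by a separate
construction and substitution each. The proof in \cite{DF2} obtains
the invariants by computing the coefficients of Pfaffians over
$\mathbb Z$, dividing by powers of $2$, and reducing modulo $2$.
Their indecomposability comes from two estimates
\cite[Lemmas 3 and 5]{DF2}, one for each parity of $n$. Both depend
on the description of all invariants of at most $2\nu$ vectors
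\cite[Theorem 4.9]{DF1}, and through it on Witt's theorem and on
separability and normality arguments.

Several ideas below come from these papers. For even $n$, evaluation
at our test point amounts, after a change of basis and a reordering,
to taking the coefficient that is used for \cite[Theorem 6]{DF2}.
Cancellation by a reflection occurs in the first case of the proof of
\cite[Lemma 5]{DF2}, and both papers treat $SO(n)$ by restriction to
a smaller orthogonal group. The new step is in Lemma~\ref{key}: the
reflection is used to {\it move} the arguments of an invariant into
$X$ and $Y$, after which the $A_t$ force it to vanish. This replaces
both estimates, together with the theorem they depend on. The
Pfaffian calculations are replaced by the classical spinor
representation \cite{C}.

\subsection{The test point}

Let $c\df f_1+\dots+f_\nu$ if $n$ is even, and let $c$ be the
standard basis vector on the $z$ axis if $n$ is odd. Set
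$$u_i\df e_i+c\quad(1\leq i\leq\nu),\qquad
u_0\df\begin{cases}u_1&(n\textrm{ even}),\\
c&(n\textrm{ odd}).\end{cases}$$
In either case, for $0\leq i\leq\nu$ and $1\leq j,l\leq\nu$ we have
\begin{equation}\label{rel}
q(u_i)=1,\qquad \beta(u_i,u_j)=0,\qquad
\beta(f_l,u_j)=\delta_{lj},\qquad u_i+u_j\in X.
\end{equation}
For $m\geq 2\nu$, the {\it test point} is the $m$-tuple
$$P_m\df(\,\underbrace{u_0,\dots,u_0}_{m-2\nu},\;
u_1,\dots,u_\nu,\;f_1,\dots,f_\nu).$$

\begin{lemma}\label{key}
Consider a list of vectors, $r$ of them from $\{u_0,\dots,u_\nu\}$
and the other $s$ from $\{f_1,\dots,f_\nu\}$. If $r\neq s$ and some
$f_j$ is missing from the list, then every $(r+s)$-linear
$O(n)$-invariant $h$ vanishes on it.
\end{lemma}

\begin{proof}
By \eqref{rel}, the hyperplane $H=\{v:\beta(v,u_j)=0\}$ contains
$u_j$ and every vector on the list. The reflection $T_{u_j}$ fixes
$H$ pointwise and sends $f_j$ to $f_j+u_j$. So, whenever the
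arguments indicated by dots lie in $H$,
$$h(\dots,u_j,\dots)=h(\dots,f_j+u_j,\dots)-h(\dots,f_j,\dots)=0.$$
Thus, on lists of vectors from $H$, adding $u_j$ to an entry does not
change the value of $h$.

Add $u_j$ to each of the $r$ entries of the form $u_i$, one at a
time. By \eqref{rel}, the new list consists of $r$ vectors from $X$
and $s$ vectors from $Y$. Applying $A_t$ to it multiplies the value
of $h$ by $t^{r-s}$. Since $h$ is invariant and $t$ can be chosen
with $t^{r-s}\neq 1$, that value is zero.
\end{proof}

\begin{proposition}\label{test}
For $m>2\nu$, every decomposable $m$-linear $O(n)$-invariant vanishes
at $P_m$.
\end{proposition}

\begin{proof}
It is enough to consider a product $ab$ as in Subsection~\ref{inv}.
The entries of $P_m$ are shared out between $a$ and $b$. If one
factor receives only $u$'s, it vanishes by Lemma~\ref{key}. Otherwise
each factor misses some $f_j$, namely one that the other receives.
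There are more $u$'s than $f$'s in $P_m$, so one of the factors
receives more $u$'s than $f$'s, and it vanishes by Lemma~\ref{key}.
\end{proof}

\subsection{Spinor traces}

Let $S=S_\nu$ be the vector space with a basis of symbols $[I]$,
where $I\subseteq\{1,\dots,\nu\}$. Define a linear map
$\rho:k^n\to{\rm End}(S)$ by
$$\rho(e_i)[I]\df\begin{cases}[I\cup\{i\}]&(i\notin I),\\
0&(i\in I),\end{cases}\qquad
\rho(f_i)[I]\df\begin{cases}[I\setminus\{i\}]&(i\in I),\\
0&(i\notin I),\end{cases}$$
and, for odd $n$, by $\rho(c)\df 1$. Put
$$\tau_m\df\Tr\left(\rho(v^{(1)})\cdots\rho(v^{(m)})\right).$$
Let $S^+$ resp.\ $S^-$ be spanned by the $[I]$ with $|I|$ even
resp.\ odd. For even $n$, each $\rho(v)$ maps $S^+$ into $S^-$ and
$S^-$ into $S^+$. If $m$ is even as well, the above product therefore
preserves $S^+$; denote its trace on $S^+$ by $\tau_m^+$.

\begin{proposition}\label{trace}
\begin{itemize}
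\item[(i)] The $m$-linear polynomial $\tau_m$ is $O(n)$-invariant.
For even $m$ and $n$, the $m$-linear polynomial $\tau_m^+$ is
$SO(n)$-invariant.
\item[(ii)] Let $m\geq 2\nu$, with $m$ even if $n$ is even. Then
$\tau_m(P_m)=1$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The operators $\rho(e_i)$ and $\rho(f_i)$ have square zero,
satisfy $\rho(e_i)\rho(f_i)+\rho(f_i)\rho(e_i)=1$, and commute with
$\rho(e_j)$ and $\rho(f_j)$ for $j\neq i$. As the characteristic is
$2$, this gives $\rho(v)^2=q(v)$, and by polarization
$\rho(u)\rho(v)+\rho(v)\rho(u)=\beta(v,u)$. For $q(u)=1$ we get
$\rho(u)^{-1}=\rho(u)$ and
\begin{equation}\label{conj}
\rho(u)\rho(v)\rho(u)^{-1}=\rho(v)+\beta(v,u)\rho(u)=\rho(T_uv).
\end{equation}
So a reflection changes $\rho(v^{(1)})\cdots\rho(v^{(m)})$ by a
conjugation, and fixes $\tau_m$. For even $n$, a product $T_uT_w$
conjugates it by $\rho(u)\rho(w)$, which preserves $S^+$; hence
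$T_uT_w$ fixes $\tau_m^+$.

\smallskip

(ii) We have $\rho(u_0)^{m-2\nu}=1$, because $\rho(u_0)=1$ for odd
$n$ and $\rho(u_0)^2=1$ for even $n$. Write $N=\{1,\dots,\nu\}$. The
operator $\rho(f_1)\cdots\rho(f_\nu)$ sends $[N]$ to $[\emptyset]$
and kills the other basis vectors. So $\tau_m(P_m)$ is the
coefficient of $[N]$ in
$$\rho(e_1+c)\cdots\rho(e_\nu+c)[\emptyset].$$
To get from $\emptyset$ to $N$, each of the $\nu$ factors has to
enlarge the set, which $\rho(c)$ never does. The only contribution is
therefore $\rho(e_1)\cdots\rho(e_\nu)[\emptyset]=[N]$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm}}
(i) By Propositions~\ref{test} and \ref{trace}, $\tau_m$ is an
indecomposable $O(n)$-invariant.

\smallskip

(ii) Change notation so that $n=2\nu+2$ with $\nu\geq 1$, and
$k^n=k^{2\nu}\oplus\langle e_{\nu+1},f_{\nu+1}\rangle$. Extend any
$A\in O(2\nu)$ by the identity on the second summand. Then $A$ and
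$AT_{e_{\nu+1}+f_{\nu+1}}$ agree on $k^{2\nu}$, and one of them is in
$SO(n)$. So restriction to vectors in $k^{2\nu}$ takes
$SO(n)$-invariants to $O(2\nu)$-invariants, and decomposable ones to
decomposable ones.

The linear map $S_{\nu+1}\to S_\nu$,
$[I]\mapsto[I\setminus\{\nu+1\}]$, commutes with $\rho(v)$ for
$v\in k^{2\nu}$, and maps $S_{\nu+1}^+$ bijectively onto $S_\nu$.
Hence $\tau_m^+$ restricts to the $O(2\nu)$-invariant $\tau_m$. The
latter is indecomposable by the proof of (i), since $m>2\nu$. So
$\tau_m^+$ is indecomposable too.
\end{proofof}

\section{Two comparisons}

The proof is now complete. It remains to observe that the invariants
it produces are those of the earlier papers.

\subsection{The case $n\leq 4$}

For $n=3$, the matrix of $\rho(v)$ in the basis $[\{1\}]$,
$[\emptyset]$ is
$\left(\begin{smallmatrix}z&x\\y&z\end{smallmatrix}\right)$, so
$\tau_m$ is the trace in \cite[Proposition 2.3]{DF1}. For $n=2$ we
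put $z=0$ and get
$$\tau_{2s}=x^{(1)}y^{(2)}\cdots x^{(2s-1)}y^{(2s)}
+y^{(1)}x^{(2)}\cdots y^{(2s-1)}x^{(2s)},$$
the invariant in \cite[Proposition 2.1(i)]{DF1}.

For $n=4$, use the basis $[\{1,2\}]$, $[\emptyset]$ of $S^+$ and the
basis $[\{2\}]$, $[\{1\}]$ of $S^-$. Then $\rho(v):S^-\to S^+$ has
the matrix
$V=\left(\begin{smallmatrix}x_1&x_2\\y_2&y_1\end{smallmatrix}\right)$,
and $\rho(v):S^+\to S^-$ has the adjugate matrix $\bar V$. The
invariant $F$ of \cite[Proposition 2.5]{DF1} is the multi-linear part
of a cyclic block determinant, which by block elimination equals
$$\prod_{t=1}^s\det V^{(i_t)}\cdot
\det\Bigl(1+\prod_{t=1}^s\bigl(V^{(i_t)}\bigr)^{-1}V^{(j_t)}\Bigr).$$
As $\det(1+M)=1+\Tr M+\det M$ for $2\times2$ matrices, we have
$F=\Tr\prod_t\bar V^{(i_t)}V^{(j_t)}$. This is $\tau_{2s}^+$ up to
the numbering of the variables. By \eqref{conj}, a reflection
$\sigma$ turns it into the trace on $S^-$. So the $O(4)$-invariant
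$F+\sigma F$ of \cite[Proposition 2.7]{DF1} is $\tau_{2s}$. It is
shown there not to be a polynomial in invariants of degree less than
$2s-2$. Section~\ref{main} shows that it is non-zero for $s=2$ and
indecomposable for $s\geq 3$.

The statements of \cite{DF1} for $O(2)$, $O(3)$ and $SO(4)$ also
allow $m=2$, where the invariant is $\beta$. It is indecomposable
because every linear invariant is zero: such an invariant vanishes on
$X$ and $Y$ by invariance under the $A_t$, and, for odd $n$, on
$c=u_0$ by Lemma~\ref{key}.

\subsection{Traces versus Pfaffians}

The space $S_\nu$ is a tensor product of $\nu$ copies of $S_1$, and
$\rho(e_i)$, $\rho(f_i)$ act on the $i$th copy. On that copy, a word
in these two operators has trace $1$ if it is alternating of positive
even length, and trace $0$ otherwise. Thus $\tau_m$ is the sum of the
$m$-linear monomials in which, for every $i$, the letters $x_i$ and
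$y_i$ form such a word. This agrees with the description in
\cite{DF2} of the invariants $g$ and $h$ that are derived there from
Pfaffians.

\end{document}
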